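# Certified target tables of optimal size for the direct detection of (sub-GeV) dark matter via nuclear and electron recoils

Claude

*Autonomous unpublished manuscript*

## Summary

If the dark matter (DM) of our galaxy consists of particles with non-gravitational interactions, it will occasionally excite a nucleus, an electron or a lattice vibration in a laboratory target. *Direct detection experiments* look for such events. Interpreting them requires predicted rates for many DM masses, mediators, halo models and, for crystals, detector orientations.

Libraries such as `obscura` (Emken, 2021) assemble these predictions from interchangeable modules. The largest input is the response of the target, which can occupy upwards of $10^9$ grid points (Lillard, 2023a). Any reduction of this table must stay accurate near the kinematic threshold, where a minute part of it produces the entire signal.

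We determine how far a table can be reduced. Every table, isotropic or not, contains a short, positively reweighted sublist whose error is at most the effect of moving the halo's velocity contours by $\delta$. One list serves all masses, mediator masses and orientations, and a broad class of halos, down to threshold. Two evaluations of the list enclose the rate of the full table, and hence the exclusion limit of a counting experiment.

The length of the list is optimal up to logarithms. For general targets it is smaller by a power of $\delta$ than any expansion in a fixed basis can be (Table 1). This includes fixed truncations of the wavelet-harmonic expansions behind today's fastest codes. The results are asymptotic theorems, and we report no implementation.

| Description of the target | Isotropic | Anisotropic |
|---|---|---|
| Binning on a grid (sufficient) | $\delta^{-2}$ | $\delta^{-4}$ |
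| Any fixed basis (necessary, Theorem 2b) | $\delta^{-4/3}$ | $\delta^{-8/3}$ |
| **Reweighted sublist (sufficient, Theorem 1)** | $\delta^{-4/5}$ | $\delta^{-3/2}$ |
| Any method (necessary, Theorem 2a) | $\delta^{-4/5}$ | $\delta^{-3/2}$ |

**Table 1:** Worst-case size of a target description with velocity tolerance $\delta$, up to constants and logarithms.

# The compressed structure of direct detection computations

For DM of mass $m$ and a spin-independent interaction, the event rate is (Essig et al., 2016; Lillard, 2023a)

$$
\frac{N_T\rho_\chi\bar\sigma}{4\pi m\mu_\chi^2}\int d\omega\, d^3q\; f_S^2(\mathbf q,\omega)F^2(q)\int d^3v\, f(\mathbf v)\,\delta_{\rm D}\Big(\omega+\frac{q^2}{2m}-\mathbf q\cdot\mathbf v\Big).
$$

Here $N_T$ counts the targets, $\rho_\chi$ is the DM density, $\bar\sigma$ a reference cross section and $\mu_\chi$ a reduced mass. The function $F$ is the mediator form factor, $f$ is the velocity distribution, and $f_S^2\ge0$ is the target response, including the efficiency of one signal bin.

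A quadrature rule turns the response into a *table* of $N$ entries $(\mathbf q_i,\omega_i,w_i)$ with $q_i>0$, $\omega_i\ge0$ and $w_i>0$. Without its prefactor, the rate is

$$
R[f]=\sum_i w_iF^2(q_i)\,g\big(\hat{\mathbf q}_i,v_{\min}(q_i,\omega_i)\big),\qquad v_{\min}=\frac\omega q+\frac q{2m},\tag{1}
$$

where $g(\hat{\mathbf n},v)=\int d^3v' f(\mathbf v')\,\delta_{\rm D}(v-\hat{\mathbf n}\cdot\mathbf v')$ is the Radon transform of $f$ (Gondolo, 2002). An *isotropic* table lists only $(q_i,\omega_i,w_i)$. In that case $g$ is replaced by its angular average $\eta(v_{\min})/2$, where $\eta(v)=\int_{v'>v}d^3v'f/v'$. This is the form relevant to `obscura`'s ionization and nuclear recoil rates.

**Mediators.** We call $F^2>0$ *admissible* if, for each $q_0>0$, it is holomorphic on the disc $|q-q_0|\le q_0/2$ and obeys $|F^2(q)|\le KF^2(q_0)$ there. On this disc $\operatorname{Re}q^2\ge q_0^2/8$. Hence $F\propto(q^2+m_{\rm med}^2)^{-1}$ is admissible with $K=64$ for every mediator mass.

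**Halos.** Fix a maximal speed $V$ and a minimal width $r\le V/5$. A halo is *admissible* if it is a sum of components $\varphi(|\mathbf v-\mathbf c|)$, each with its own centre and profile, such that:

- $\varphi\ge0$ is non-increasing and right-continuous;
- $\varphi(x)=0$ for $x\ge V-|\mathbf c|$;
- $\varphi(2r)\ge\varphi(0)/2$.

Examples are the Standard Halo Model at any time of year, added streams or disks of finite width, and kernel-smoothed simulation data. Rotating the detector only rotates the centres. The *dilated* and *eroded* halos $f^\pm$ are obtained, without renormalising, by replacing each $\varphi(x)$ with $\varphi((x\mp\delta)_+)$, where $x_+=\max(x,0)$.

We set $V=1$, take $0<\delta\le r/8$, and define

$$
\Lambda=\frac{\sum_iw_i}{\min_iw_i}\ge N,\qquad L=\ln\frac\Lambda\delta,\qquad J=1+\ln\frac{q_{\max}}{q_{\min}}.
$$

Let $\gamma=4/5$ for isotropic tables and $\gamma=3/2$ otherwise. Constants $C,c>0$ depend only on $r$ and $K$.

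**Theorem 1.** *For every table there are weights $\tilde w_i\ge0$, at most $CJL^6\delta^{-\gamma}$ of them nonzero, whose rate $\tilde R$ satisfies*

$$
R[f^-]\le\tilde R[f]\le R[f^+]\tag{2}
$$

*simultaneously for all $m>0$ and all admissible $F$ and $f$. A randomised algorithm finds them in an expected number of arithmetic operations polynomial in $N$, $1/\delta$ and $L$.*

There is no additive error in (2). As an example, take a Maxwellian with $v_0=220$ km/s and $v_{\rm esc}=544$ km/s, and let $\delta=1$ km/s. The error is then at most the effect of shifting $v_{\rm esc}$ by 1 km/s, combined with a factor $e^{\pm\delta(2v_{\rm esc}+\delta)/v_0^2}$, which is within 2.3% of unity.

If the list is built with $r/2$ and $V+\delta$ in place of $r$ and $V$, then (2) also applies to $f^\pm$. Since $(f^-)^+\le f=(f^+)^-$, we obtain the certificate

$$
\tilde R[f^-]\le R[f]\le\tilde R[f^+].
$$

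The cross section limit of a counting experiment is proportional to $1/R$, so it is enclosed as well.

**Theorem 2.** *Let $F=1$ and let $\delta$ be sufficiently small. Consider any method that returns numbers $\tilde R$ obeying (2) for all masses, all admissible halos, and all tables with $J\le2$ and $\Lambda\le\delta^{-2}$.*

*(a) If it works from a stored summary of the table, some summary has at least $c\,\delta^{-\gamma}$ bits.*

*(b) If it has the form $\tilde R=\sum_{a=1}^n\mathcal A_a(\text{table})\,\mathcal B_a(m,f)$, with $\mathcal B_a$ independent of the table, then $n\ge c\,\delta^{-4/3}$ for isotropic tables and $n\ge c\,\delta^{-8/3}$ for anisotropic ones.*

For isotropic targets, the conditions on the shape of the halo can be dropped while still improving on a grid.

**Theorem 3.** *Every isotropic table has a reweighted sublist of at most $CJL^6\delta^{-8/5}$ entries such that*

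$$
(1-\delta)\,R[\eta(\cdot+\delta)]\le\tilde R[\eta]\le(1+\delta)\,R[\eta(\cdot-\delta)]
$$

*for all masses, all admissible $F$, and every velocity distribution with speeds at most $V$, including cold streams.*

## Thinning sums of ramps

The proofs reduce the rate to sums of ramp functions. Let $k=1$ in the isotropic case and $k=3$ otherwise. Consider points $p=(z,y)$ with $z\in Z=[-\frac14,\frac14]^k$ and $|y|\le2$, carrying weights $w$ with total $W$. Define

$$
\ell_\theta(p)=\Phi_\theta(z)-y,\qquad
\Phi_\theta(z)=\theta_0+\sum_{a=1}^k\theta_az_a+\theta_4\zeta(z),\qquad \zeta=\sqrt{1-z_2^2-z_3^2},
$$

omitting the last term if $k=1$. The number of parameters is $P=2$ or $P=5$. For $b=0,\dots,B$, put $\psi_b=(4z_1)^b$, so that $|\psi_b|\le1$, and let

$$
G_b(\theta)=\sum_p w\,\psi_b\,(\ell_\theta)_+,\qquad H(\theta;a)=\sum_{p:\ \ell_\theta(p)>-a}w .
$$

We use the following theorem.

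**Partial colouring lemma** (Lovett & Meka, 2015). *Let $v_1,\dots,v_M\in\mathbb R^n$ and $c_j\ge0$ with $\sum_je^{-c_j^2/16}\le n/16$, and let $0<\lambda<0.1$. An algorithm polynomial in $n$, $M$ and $1/\lambda$ finds, with probability at least $0.1$, a vector $x\in[-1,1]^n$ such that $|x\cdot v_j|\le c_j\|v_j\|_2$ for all $j$, and $|x_i|\ge1-\lambda$ for at least $n/2$ indices.*

Both conclusions can be checked, so we repeat the algorithm until it succeeds.

**Lemma 1.** *Let $w_0>0$ and $0<\lambda<0.1$, and suppose that $B$, $\ln(1/\lambda)$ and $\ln(W/w_0)$ are at most $O(L)$. If there are $n\ge C_1L^3\lambda^{-\gamma}$ points, there are weights $0\le w'\le2w$, at most $7n/8$ of them nonzero, such that*

$$
|G_b'(\theta)-G_b(\theta)|\le CL\lambda\,[H(\theta;2\lambda)+w_0]
$$

*for all $b\le B$ and $|\theta|_\infty\le5$. The same weights also work with $y$ replaced by $-y$.*

*Proof.* We describe the construction for one sign of $y$. Carrying it out for both signs and pooling the constraints changes only constants.

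*Step 1: layers.* Choose a grid $\Theta$ of $O(\lambda^{-P})$ points in the parameter box such that every $\ell_\theta$ is uniformly within $\lambda$ of a grid member. Let $W_j=2^jw_0$ for $j=0,1,\dots$, stopping once $W_j\ge W$, and let

$$
\Theta_j=\{\theta\in\Theta:H(\theta;\lambda)\le W_j\}.
$$

For $d=\lambda,2\lambda,4\lambda,\dots$ define the layer

$$
X_{j,d}=\Big\{p:\ d\le\lambda+\max_{\theta\in\Theta_j}\ell_\theta(p)<2d\Big\}.
$$

Only $d\le C$ occurs, so $j$ and $d$ each take $O(L)$ values. If $\theta\in\Theta_j$ and $\ell_\theta(p)>0$, then $p$ lies in exactly one layer of level $j$.

*Step 2: contacts.* Fix a layer. Cut $Z$ into $O(d^{-k/2})$ equal cubes $Q$ with side comparable to $\sqrt d$, and let $X_Q$ be the part of the layer with $z\in Q$. For $\theta\in\Theta_j$, call $(\theta,Q)$ a *contact* if $\ell_\theta(p)>-\lambda$ for some $p=(z,y)\in X_Q$. Fix one such witness for each contact. By the definition of the layer,

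$$
\Phi_{\theta'}(z)-\Phi_\theta(z)<2d\qquad\text{for all }\theta'\in\Theta_j.\tag{3}
$$

Let $A$ bound the Hessians of all $\Phi_\theta$, and attach to the contact the bounded vector $\mu=\nabla\Phi_\theta(z)+(A+1)z$. For two contacts with witnesses at $z$ and $z'$, inequality (3) and Taylor's theorem give

$$
\begin{aligned}
4d&>[\Phi_{\theta'}-\Phi_\theta](z)+[\Phi_\theta-\Phi_{\theta'}](z')\\
&\ge-\big(\nabla\Phi_\theta(z)-\nabla\Phi_{\theta'}(z')\big)\cdot(z-z')-A|z-z'|^2\\
&=|z-z'|^2-(\mu-\mu')\cdot(z-z').
\end{aligned}
$$

Thus $|z-z'|\le C\sqrt d$ whenever $\mu$ and $\mu'$ lie in the same cell of a lattice with spacing $\sqrt d$. The *type* of a contact is this cell together with $Q$. There are $O(d^{-k/2})$ cells, and each occurs with $O(1)$ cubes. So there are $O(d^{-k/2})$ types.

For two contacts of one type, the gradients of $\Phi_\theta$ and $\Phi_{\theta'}$ differ by $O(\sqrt d)$ throughout $Q$. Applying (3) at both witnesses then gives $|\Phi_\theta-\Phi_{\theta'}|\le Cd$ on $Q$. Choose a reference parameter $\theta^\circ$ in each type. On $Q$ we can write

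$$
\ell_\theta=\ell_{\theta^\circ}+d\,\alpha(\theta)\cdot e(z),\qquad
e=\Big(1,\frac{z-z_Q}{\sqrt d},\frac{\zeta_Q(z)}d\Big),\qquad|\alpha|,|e|\le C.\tag{4}
$$

Here $z_Q$ is the centre of $Q$, and $\zeta_Q$ is $\zeta$ minus its first-order Taylor polynomial at $z_Q$. The last component is absent if $k=1$.

*Step 3: the weight of a layer.* By (4), each type splits into $O(1)$ groups within which $|\ell_\theta-\ell_{\theta'}|<d$ on $Q$. Pick one parameter from each group. Every $p$ in the layer has $\ell_\theta(p)\ge d-\lambda$ for some contact, so $\ell_{\theta'}(p)>-\lambda$ for a picked $\theta'\in\Theta_j$. Therefore

$$
\sum_{p\in X_{j,d}}w\le Cd^{-k/2}W_j.\tag{5}
$$

*Step 4: classes.* For a contact $(\theta,Q)$, let $\sigma$ be the smallest number $2^{-i}W_j$, with integer $i\ge0$, that is at least both $\lambda^{k/2}W_j$ and the weight of $\{p\in X_Q:\ell_\theta>0\}$. It takes $O(L)$ values. For fixed $\theta$, summing over the cubes gives $\sum_Q\sigma\le CW_j$. Define

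$$
\beta(\theta)=\frac1\sigma\sum_{p\in X_Q,\ \ell_\theta>0}w\,e(z),\qquad \rho_d=(\lambda/d)^{2/(P+3)},
$$

so that $|\beta|\le C$. Put two contacts in the same *class* if they share their type, their $\sigma$, and the cell of $\alpha+\beta$ in a lattice of spacing $\rho_d$. The layer has $O(Ld^{-k/2}\rho_d^{-P})$ classes. Choose a representative $\theta^*$ of each.

Let $D\subset X_Q$ be the set on which exactly one of $\ell_\theta$ and its representative $\ell_{\theta^*}$ is positive. By (4),

$$
(\alpha-\alpha^*)\cdot(\beta-\beta^*)=\frac1{d\sigma}\sum_Dw\,|\ell_\theta-\ell_{\theta^*}|\ge0.
$$

Expanding the square in $|(\alpha+\beta)-(\alpha^*+\beta^*)|^2\le P\rho_d^2$ therefore yields both

$$
|\ell_\theta-\ell_{\theta^*}|\le C\rho_dd\ \text{ on }Q,\qquad
\sum_Dw\,|\ell_\theta-\ell_{\theta^*}|\le C\rho_d^2d\sigma.
$$

On $X_Q$ we have

$$
(\ell_\theta)_+=\ell_\theta\,\mathbf 1[\ell_{\theta^*}>0]+\Delta_\theta,\qquad \Delta_\theta=|\ell_\theta|\,\mathbf 1_D\le|\ell_\theta-\ell_{\theta^*}|\,\mathbf 1_D.\tag{6}
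$$

If $(\theta,Q)$ is not a contact, $(\ell_\theta)_+$ vanishes on $X_Q$, and we set $\Delta_\theta=0$ there. Summing over the cubes gives

$$
\sum_{X_{j,d}}w\,\Delta_\theta^2\le C\rho_d^3d^2W_j.\tag{7}
$$

For each $\theta\in\Theta$, we use the decomposition (6) on the layers of the least level $j$ with $\theta\in\Theta_j$. For this level, $W_j\le2H(\theta;\lambda)+w_0$.

*Step 5: reweighting.* The exponent $\gamma$ comes from the geometric sums

$$
\sum_dd^{-k/2}\rho_d^{-P}=
\begin{cases}\lambda^{-4/5}\sum_dd^{3/10},&k=1,\\[2pt] \lambda^{-5/4}\sum_dd^{-1/4},&k=3,\end{cases}
\qquad\text{both }O(\lambda^{-\gamma}).\tag{8}
$$

Call a point *heavy* if it belongs to some layer $X_{j,d}$ with $w>W_j\rho_d^P$. By (5) and (8), there are $O(L\lambda^{-\gamma})$ heavy points. So at least $n/2$ points are light if $C_1$ is large. Since $\rho_d^{P+3}d^2=\lambda^2$, inequality (7) gives

$$
\sum_{\rm light}w^2\Delta_\theta^2\le CL\lambda^2W_j^2.\tag{9}
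$$

Apply the partial colouring lemma to the light points, with two families of vectors.

- With threshold $0$, take $w\psi_b\chi\,\mathbf 1[p\in X_Q,\ \ell_{\theta^*}>0]$ for every class, every $b$, and every $\chi\in\{1,y,z_a,\zeta\}$. By (8), there are $O(L^3\lambda^{-\gamma})$ such vectors.
- With threshold $C\sqrt L$, take $w\psi_b\Delta_\theta$ for every $\theta\in\Theta$ and every $b$. The logarithm of their number is $O(L)$.

The hypothesis of that lemma holds when the constants are large enough. Replacing $x$ by $-x$ if necessary, at least $n/8$ points have $x\le-1+\lambda$.

Multiply the light weights by $1+x$. The first term of (6) contributes no error, because it is a linear combination of the exactly preserved functions. By (9), the second contributes at most $CL\lambda W_j$. Now delete the points with $1+x\le\lambda$. This changes $G_b(\theta)$ by at most $C\lambda H(\theta;0)$.

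The claim follows on the grid, with $H(\theta;\lambda)$ on the right. Passing from a general $\theta$ to a neighbouring grid point changes each ramp by at most $\lambda\mathbf 1[\ell_\theta>-\lambda]$. Together with $|w'-w|\le w$, this proves the lemma. ∎

**Lemma 2.** *Let $0<\epsilon<1/2$. Suppose that $W/\min w\le\Lambda$ and $B=O(L)$. There are weights $\tilde w\ge0$, at most $CL^{3+\gamma}\epsilon^{-\gamma}$ of them nonzero, such that*

$$
|\tilde G_b(\theta)-G_b(\theta)|\le\epsilon H(\theta;\epsilon)
$$

*for all $b\le B$, all $|\theta|_\infty\le4$, and both signs of $y$.*

*Proof.* Let $w_0$ be the smallest initial weight. While the current number of points $n_\nu$ exceeds $C_2L^{3+\gamma}\epsilon^{-\gamma}$, apply Lemma 1 with $\lambda_\nu=(C_1L^3/n_\nu)^{1/\gamma}$. There are $O(\ln\Lambda)$ steps, and each at most doubles the total weight. So the hypotheses of Lemma 1 remain valid.

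Step $\nu$ has error at most $\tau_\nu[H^{(\nu)}(\theta;\tau_\nu)+w_0]$, where $\tau_\nu=CL\lambda_\nu$. These numbers grow at least geometrically. The last one, $\tau$, is an arbitrarily small multiple of $\epsilon$ when $C_2$ is large.

To compare the successive $H^{(\nu)}$, put $a_\nu=\sqrt{\tau_\nu\tau}$. Raising $\theta_0$ from $\theta_0+a$ to $\theta_0+a+a_\nu$ increases $G_0$ by an amount between $a_\nu H(\theta;a)$ and $a_\nu H(\theta;a+a_\nu)$. Using this before and after step $\nu$ gives

$$
H^{(\nu+1)}(\theta;a)+w_0\le\Big(1+\frac{2\tau_\nu}{a_\nu}\Big)\big[H^{(\nu)}(\theta;a+a_\nu+\tau_\nu)+w_0\big].
$$

We have $\sum\tau_\nu/a_\nu\le C$ and $\sum(a_\nu+\tau_\nu)\le C\tau$. In particular, all shifted parameters stay within the box of Lemma 1. The accumulated error is therefore at most

$$
C\tau[H(\theta;C\tau)+w_0]\le\tfrac\epsilon2[H(\theta;\epsilon)+w_0].
$$

If $H(\theta;\epsilon)>0$, it is at least $w_0$, and the claim follows. Otherwise $G_b$ and $\tilde G_b$ both vanish. ∎

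## From ramps to rates

*Proof of Theorem 1.* Discard the entries with $y=\omega/q\ge2$, which are kinematically inaccessible. Split the rest into $O(J)$ *pieces*. On each piece, $y$, $z_1=q/q_0-1$ and (if present) $\hat{\mathbf q}$ vary by at most $r/16$, where $q_0$ is the smallest momentum in the piece. Choose axes so that $\hat{\mathbf q}=(z_2,z_3,\zeta)$ with $z\in Z$.

Apply Lemma 2 to each piece, with $B=\lceil\log_2(1/\epsilon)\rceil$ and with $\epsilon$ fixed below. It suffices to prove (2) for one piece and one halo component. We may assume that $u=q_0/2m<2$, since otherwise all three rates vanish. The variable

$$
t=v_{\min}-\hat{\mathbf q}\cdot\mathbf c=y+u(1+z_1)-\hat{\mathbf q}\cdot\mathbf c
$$

then varies by at most $r/4$ on the piece. For $|a|\le1$, both $a-t$ and $a+t$ have the form $\ell_\theta$, with $|\theta|_\infty\le4$ and the appropriate sign of $y$. For an isotropic table we fix $\hat{\mathbf q}$, absorb $\hat{\mathbf q}\cdot\mathbf c$ into $\theta_0$, and average the final inequalities over $\hat{\mathbf q}$.

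*The mediator.* Admissibility implies that $\Psi=F^2(q)/F^2(q_0)$ lies in $[1/K,K]$ on the piece. By Cauchy's estimate, the coefficient of $\psi_b$ in its Taylor series is at most $K2^{-b}$ in modulus. The tail beyond $b=B$ is thus at most $K\epsilon$. Since $G_0,\tilde G_0\le CH(\theta;\epsilon)$, Lemma 2 gives

$$
\Big|\sum(\tilde w-w)\Psi\,(\ell_\theta)_+\Big|\le C\epsilon H(\theta;\epsilon).\tag{10}
$$

*The halo.* Write $\varphi(x)=\Pi((x,\infty))$ for a positive measure $\Pi$. This expresses the component as a mixture of uniform balls with radii $s\le1$. Dilation and erosion replace $s$ by $(s\pm\delta)_+$. A ball has Radon transform $\pi(s^2-t^2)_+$, so we study

$$
S(s)=\sum w\Psi\,(s^2-t^2)_+,\qquad M(s)=\sum_{|t|<s}w .
$$

We use the identity

$$
(s^2-t^2)_+=2s(s-t)_++2s(-s-t)_+-2\int_{-s}^s(a-t)_+\,da.
$$

With (10), it bounds $|\tilde S(s)-S(s)|$ by $C_3\epsilon$ times the weight of $\{t<s+\epsilon\}$. The mirror identity gives the same bound with $\{t>-s-\epsilon\}$. If $s\ge r/2$, one of these two sets equals $\{|t|<s+\epsilon\}$, because $t$ varies by at most $r/4$. Writing $W$ for the weight of the piece, we obtain

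$$
|\tilde S(s)-S(s)|\le\begin{cases}C_3\epsilon W,&0<s\le1,\\ C_3\epsilon M(s+\epsilon),&r/2\le s\le1.\end{cases}\tag{11}
$$

Enlarging a ball provides the slack

$$
S(s+h)-S(s)\ge\frac{rh}KM(s)\qquad(s\ge r/2,\ h>0).\tag{12}
$$

Now choose

$$
I=\lfloor\log_2\Lambda\rfloor+1,\qquad h=\frac\delta{2I},\qquad\epsilon=\frac{rh}{2KC_3}\le h.
$$

*Balls with $s\ge r$.* Inequalities (11) and (12) give

$$
\tilde S(s)\le S(s+\epsilon)+C_3\epsilon M(s+\epsilon)\le S(s+\epsilon+h)\le S(s+\delta).
$$

For the lower bound we may assume $M(s-\delta)>0$. Then $M$ cannot more than double on each of the $I$ consecutive steps of length $2h$ from $s-\delta$ to $s$, since $2^I>\Lambda$. So some $s'\in[s-\delta,s-2h]$ has $M(s'+2h)\le2M(s')$. It follows that

$$
\tilde S(s)\ge\tilde S(s'+h)\ge S(s')+\frac{rh}KM(s')-2C_3\epsilon M(s')=S(s')\ge S(s-\delta).
$$

*Balls with $s<r$.* Admissibility gives $\Pi((0,r))\le\Pi([2r,\infty))$. We can therefore pair each radius $s_1<r$ with an equal weight of radii $s_2\ge2r$.

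If no entry has $|t|<s_1$, then $\tilde S(s_1)=S(s_1-\delta)=0$, where $S$ is taken to vanish at negative radii. The pair is then covered by the previous case.

Otherwise every entry has $|t|<5r/4<s_2-\delta$, so $M(s_2-\delta)=W$. By (12), changing $s_2$ by $\pm\delta$ changes $S(s_2)$ by at least $r\delta W/K\ge2C_3\epsilon W$. By (11), this covers the errors of both balls.

Integrating over $\Pi$ proves (2). Since $1/\epsilon=O(L/\delta)$, each piece retains $O(L^{3+2\gamma}\delta^{-\gamma})=O(L^6\delta^{-\gamma})$ entries. Every construction is a finite search of polynomial size or a call to the partial colouring algorithm. ∎

**Storage.** If $|t-t'|\le\delta/2$ and $s\le1$, then

$$
\big((s-\delta)_+^2-t^2\big)_+\le(1\pm\tfrac\delta2)(s^2-t'^2)_+\le\big((s+\delta)^2-t^2\big)_+.
$$

So $\ln q_i$, $\omega_i/q_i$, $\hat{\mathbf q}_i$ and $\ln\tilde w_i$ can be rounded to precision $c\delta$, at the cost of a constant factor in $\delta$. Each entry then takes $O(L+\ln J)$ bits. Hence Theorem 2a matches Theorem 1 up to logarithms. Rounding the original table and merging coincident entries gives the first row of Table 1.

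*Proof of Theorem 3.* Take $r=1/5$ and use the same pieces. Let

$$
\Gamma(s)=\sum w\Psi\,\mathbf 1[v_{\min}<s],\qquad E(s)=\sum w\Psi\,(s-v_{\min})_+.
$$

By (10), $|\tilde E(s)-E(s)|\le C_4\epsilon\,\Gamma(s+\epsilon)$. Both tables obey $h\Gamma(s)\le E(s+h)-E(s)\le h\Gamma(s+h)$. Choose $h=\delta/(2\lfloor\log_2K^2\Lambda\rfloor+2)$ and $\epsilon=\delta h/(4C_4)$. Then

$$
\tilde\Gamma(s)\le\Gamma(s+h)+\tfrac\delta2\Gamma(s+2h)\le(1+\delta)\Gamma(s+\delta).
$$

If $\Gamma(s-\delta)>0$, the doubling argument above gives $s'\in[s-\delta,s-2h]$ with $\Gamma(s'+2h)\le2\Gamma(s')$. Hence

$$
\tilde\Gamma(s)\ge\Gamma(s')-\tfrac\delta2\Gamma(s'+2h)\ge(1-\delta)\Gamma(s-\delta).
$$

Every $\eta$ is a positive mixture of the steps $\mathbf 1[v_{\min}<s]$, and $1/\epsilon=O(L/\delta^2)$. ∎

## The limits of compression

*Proof of Theorem 2a, anisotropic case.* Fix $\omega$ and $q_0$ with $2\omega/q_0=3/4$. Choose $N\ge c\,\delta^{-3/2}$ momenta in the shell $q_0\le q\le5q_0/4$, with mutual distances at least $Cq_0\sqrt\delta$. To probe entry $i$, take $m=q_i^2/2\omega$ and $\mathbf c=\hat{\mathbf q}_i/10$. Then

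$$
t(\mathbf q)=t_i+\frac\omega q\Big(1-\frac q{q_i}\Big)^2+\frac{|\hat{\mathbf q}-\hat{\mathbf q}_i|^2}{20},\qquad t_i=\frac{2\omega}{q_i}-\frac1{10}\in[0.5,0.65].
$$

For $C$ large, all other entries have $t\ge t_i+3\delta$. The ball of radius $t_i+2\delta$ about $\mathbf c$ is admissible.

Consider any nonempty subset of the entries, with unit weights. If it contains $i$, then $R[f^-]>0$. If it does not, then $R[f^+]=0$. By (2), the summary determines the subset, so $2^N-1$ distinct summaries are needed.

*Proof of the remaining statements.* Use the lattice of entries

$$
y=\tfrac12+h\nu_0,\qquad z=10h\boldsymbol\nu,
$$

where $\nu_0$ and the $k$ components of $\boldsymbol\nu$ are integers in $[0,1/(200h)]$. The number $N$ of entries is of order $h^{-(k+1)}$.

For $\mathbf u\in(0,\frac1{10}]^k$, choose $m=q_0/2u_1$ and $\mathbf c=-(u_2,u_3,0)$, or $\mathbf c=0$ if $k=1$. Then

$$
t_p=\tfrac12+u_1+h(\nu_0+10\,\mathbf u\cdot\boldsymbol\nu)\in[0.5,0.62].
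$$

Balls with $s\in[\frac12,\frac34]$ are admissible, and (2) supplies their rates to absolute accuracy $C\delta W$. We may restrict the queries to a $\delta$-grid in $(\mathbf u,s)$ without changing this accuracy. For $t,a\ge\frac12$,

$$
(a-t)_+=\frac{(a^2-t^2)_+}{2a}+\int_{1/2}^a\frac{(s^2-t^2)_+}{2s^2}\,ds,
$$

and the ramp vanishes for $a<\frac12$. A second difference in $a$ turns ramps into the tents

$$
T_p(\mathbf u,a)=\big(h/4-|a-t_p|\big)_+,
$$

which vanish outside $0.45\le a\le0.7$. Fixed linear operations on $\tilde R$ therefore give $\sum_pw_pT_p$ to uniform accuracy $C\delta W$ on this bounded domain.

The tents are quantitatively independent. For real coefficients $x_p$, put $X(\vartheta_0,\boldsymbol\vartheta)=\sum_px_pe^{-i(\vartheta_0\nu_0+\boldsymbol\vartheta\cdot\boldsymbol\nu)}$. The Fourier transform of $\sum_px_pT_p$ in $a$ has modulus

$$
\frac{h^2}{16}\Big(\frac{\sin(h\xi/8)}{h\xi/8}\Big)^2\,|X(h\xi,10h\xi\,\mathbf u)|.
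$$

For $h\xi\in[2\pi,4\pi]$, the prefactor is at least $ch^2$. The arguments of $X$ then cover the full period cell $[2\pi,4\pi]\times[0,2\pi]^k$, and $d\xi\,d^ku\ge ch^{-1}d\vartheta_0\,d^k\vartheta$. The theorems of Plancherel and Parseval give

$$
\Big\|\sum_px_pT_p\Big\|_{L^2(d^ku\,da)}^2\ge ch^3\sum_px_p^2.\tag{13}
$$

For part (a) with $k=1$, consider tables with weights in $\{1/N,2/N\}$. By the Gilbert–Varshamov bound, there are $2^{cN}$ of them that differ pairwise in at least $N/4$ entries. By (13), their tent sums are at least $ch^{5/2}$ apart. Tables with the same summary have tent sums at most $C\delta$ apart. Taking $h$ to be a large multiple of $\delta^{2/5}$ makes all summaries distinct. This requires $cN\ge c'\delta^{-4/5}$ bits.

For part (b), apply the method to each table consisting of a single entry of unit weight. This gives functions $\tilde T_p$ in a fixed space of dimension at most $n$, with $\|T_p-\tilde T_p\|\le C\delta$. If $n\le N/2$, the map $x\mapsto\sum_px_p\tilde T_p$ has a kernel of dimension at least $N/2$. Summing (13) over an orthonormal basis of this kernel and using Bessel's inequality gives

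$$
\tfrac12cNh^3\le\sum_p\|T_p-\tilde T_p\|^2\le CN\delta^2.
$$

This is false when $h$ is a large multiple of $\delta^{2/3}$. Hence $n>N/2\ge c\,\delta^{-2(k+1)/3}$. ∎

## Statement of need

Rate calculations for sub-GeV DM are served by `obscura` (Emken, 2021), `DarkELF` (Knapen et al., 2022) and `EXCEED-DM` (Trickle, 2023), among others. The leading approach to large scans expands the response in a wavelet-harmonic basis (Lillard, 2023a, 2023b; Lillard & Radick, 2025). Li and Zhang (2026) extended it to wide momentum ranges with logarithmic wavelets. To our knowledge, the accuracy of these methods rests on convergence studies and code comparisons. Theorem 1 supplies an error bound that holds uniformly over targets and down to threshold. Theorem 2b shows that no fixed truncation of any basis can attain it at comparable size.

The closest mathematical results control the *absolute* error $\delta W$ of ramp sums. In $D$ dimensions the optimal size is $\delta^{-2D/(D+3)}$ (Matoušek, 1996; Li et al., 2023; Siegel, 2023). The exponent $4/5$ and its optimality are therefore known for absolute error. Such bounds say nothing once the rate falls below $\delta W$, as it does near threshold. For anisotropic targets they give $\delta^{-5/4}$, which is below the bound of Theorem 2a, so (2) is a strictly stronger requirement.

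Known relative-error results need a lower cutoff on the weight of the half-space (Har-Peled & Sharir, 2011) or a balance condition on the data (Mai et al., 2021). Yang and Shi (2026) treat ramps weighted by the size of their caps, in $L^q$ norms. What is new here is the two-sided bound (2) with no such condition, at optimal size.

Our proofs borrow several ideas. Repeated partial colouring, with some functions preserved exactly, follows Matoušek (1996) and Siegel (2023). The count of contacts adapts Dudley's (1974) covering argument, which also underlies $\varepsilon$-kernels (Agarwal et al., 2004). The coordinates $\mu$ and $\alpha+\beta$ are instances of Minty's (1962) parametrisation. Tolerating a displaced boundary comes from approximate range searching (Arya & Mount, 2000). The Fourier lower bound follows the strategy of Bourgain et al. (1989), and a gap between linear and nonlinear approximation of ramps appears in Siegel and Xu (2024).

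The results have the following limits.

- The constants and the power of $L$ are not optimised. The bounds do not by themselves establish a saving at percent-level accuracy.
- Theorem 2b concerns the worst case. Smooth responses can converge faster. Keeping only the largest coefficients of each target, as wavelet codes allow, is subject only to Theorem 2a.
- The certificate refers to the input table. It does not cover errors made in computing that table, and each signal bin needs its own list.
- Cross sections with additional velocity dependence, which `obscura` permits, are not covered.
- We do not know whether the exponent $8/5$ in Theorem 3 is optimal.
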